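\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage{tikz-cd}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Lb}{\mathscr{L}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\Sm}{\mathbf{Sm}}
\newcommand{\Ho}{\mathrm{H}}
\newcommand{\Ct}{\mathrm{C}_2}
\newcommand{\h}{\mathrm{h}}
\newcommand{\Rea}{\mathrm{Re}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\cyc}{\mathrm{cyc}}
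\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\tp}{\mathrm{top}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\holim}{holim}

\begin{document}

\title[Real cycle classes and realization by base change]{The equivariant real cycle class map and the\\ realization of quotient stacks, by base change}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give short proofs of the two main theorems of Mantovani, Matszangosz and Wendt on real quotient stacks. The first constructs the equivariant real cycle class map and establishes its properties. The second describes the $\Ct$-equivariant and the real realization of the stack. Both proofs study a morphism to the stack through its base changes to smooth schemes. We apply this to Totaro's approximations and to a presentation of the stack by the Weil restriction of the group. The homotopy fixed-point formula in the second theorem is proved with the fixed points formed in topological groupoids. With the fixed points formed in spaces, as originally stated, we show that it is false for the classifying stack of ${\rm SL}_2$.
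\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Cohomology theories built from quadratic forms detect the topology of real points. The basic instance is the real cycle class map of Jacobson \cite{Jac}, studied further by Hornbostel, Wendt, Xie and Zibrowius \cite{HWXZ}. It goes from the cohomology of the powers $\I^q$ of the fundamental ideal on a real scheme to the singular cohomology of its real points.

Mantovani, Matszangosz and Wendt \cite{MMW} extended this map to the quotient stack $[G\backslash X]$ of a group action and computed the space in whose cohomology it takes values. All $G$-torsors over $\R$ contribute to that space, which explains the role of real forms in the theory of Witt-sheaf characteristic classes. In the present paper we give simpler proofs of their two main results. One clause of the second needs a correction, which we explain in Section~\ref{sec:intro-real}.

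\subsection{The cycle class map}

We write $\Rea_\R$, $\Rea_\C$ and $\Rea_{\Ct}$ for real, complex and equivariant realization, and $\Z(\Lb)$ for the local system of orientations of a line bundle $\Lb$. The standing hypotheses on actions are those of \cite{MMW}, cf.\ Convention~\ref{conv}. The following is \cite[Theorem~1.1]{MMW}.

\begin{theorem}\label{thm:A}
Let a linear algebraic group $G$ over $\R$ act on a smooth scheme $X$, and let $\Lb$ be an equivariant line bundle on $X$. The signature induces homomorphisms
\[
\cyc\colon \Ho^p_G(X,\I^q(\Lb))=\Ho^p([G\backslash X],\I^q(\Lb))\longrightarrow \Ho^p_{\rm sing}(\Rea_\R[G\backslash X],\Z(\Lb))
\]
with the following properties.
\begin{enumerate}[label=\roman*)]
\item They depend on the stack $[G\backslash X]$ and not on its presentation.
\item If the action is free with quotient scheme $G\backslash X$, in particular if $G=\{1\}$, they are the maps of \cite{Jac,HWXZ} for that scheme.
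\item They take intersection products to cup products.
\item They commute with pullbacks, with pushforwards along closed immersions of smooth quotient stacks, with localization sequences, and with the quotient and induction equivalences.
\item For each $p$, the map $\cyc$ is bijective for $q\gg0$. For all $p$ and $q$, it is bijective after tensoring with $\Z[1/2]$.
\end{enumerate}
\end{theorem}

\subsection{Realizations and fixed points}\label{sec:intro-real}

The second theorem identifies the target. Here $X_{\h G}$ denotes the Nisnevich homotopy orbits, and $|-|$ is the geometric realization of a simplicial space or of the nerve of a topological groupoid. The remaining terms are recalled in Sections~\ref{sec:prelim} and~\ref{sec:real}.

\begin{theorem}\label{thm:B}
Let a linear algebraic group $G$ over $\R$ act on a smooth scheme $X$.
\begin{enumerate}[label=\roman*)]
\item $\Rea_{\Ct}(X_{\h G})$ is the fine homotopy orbit space $X(\C)_{\h G(\C)}$, and $\Rea_\R(X_{\h G})\simeq X(\R)_{\h G(\R)}$.
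\item $\Rea_{\Ct}[G\backslash X]$ is the coarse homotopy orbit space $[G(\C)\backslash X(\C)]$. Moreover, $\Rea_{\Ct}{\rm B}_\et G$ is the classifying space for $(\Ct,G(\C))$-bundles.
\item With the fixed points formed in topological groupoids, we have
\[
\Rea_\R[G\backslash X]\simeq\bigl|[G\backslash X](\R)\bigr|\simeq\bigl|[G\backslash X](\C)^{\h\Ct}\bigr|.
\]
\item For any admissible gadget, $\Rea_\R[G\backslash X]$ is the colimit of the real points of the associated scheme approximations.
\end{enumerate}
\end{theorem}

This is \cite[Theorem~1.3]{MMW} with one change. There, the fixed points in iii) are taken after geometric realization, giving the formula
\begin{equation}\label{eq:false}
\Rea_\R[G\backslash X]\simeq(\Rea_\C[G\backslash X])^{\h\Ct}.
\end{equation}
We do not prove \eqref{eq:false}, because it is false: Proposition~\ref{prop:counter} shows that it fails for ${\rm B}_\et{\rm SL}_2$. All other assertions of that theorem are proved here as stated, and Theorem~\ref{thm:A} is not affected.

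\subsection{The method and earlier work}

In \cite{MMW}, the cycle class map is defined on a chosen approximation and then shown to be independent of the choice. Its target is identified through a motivic equivalence between the stack and the colimit of its approximations, and the compatibilities are imported from \cite{HWXZ}. The realization is computed first for special groups. It is then transported to general groups by induction to ${\rm GL}_n$, performed both algebraically and topologically, together with descent and representability results for equivariant bundles.

We replace these steps by one formal statement, Lemma~\ref{lem:bc}: the connectivity of a morphism to a stack can be checked after base change to smooth schemes. It is applied to two morphisms.
\begin{itemize}
\item An approximation of $[G\backslash X]$ becomes, after base change, a large open subset of a vector bundle. We can therefore define $\cyc$ without choices, as a limit over all smooth schemes mapping to the stack, and still compute it on a single scheme. Parts i)--iv) of Theorem~\ref{thm:A} are then formal, apart from a local computation with the form $\langle1,t\rangle$.
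\item The stack carries a torsor under the Weil restriction $H$ of $G_\C$, and all $H$-torsors over $\R$ are trivial. The action groupoid of $H(\R)$ on the real points of this torsor is exactly the fixed-point groupoid of Theorem~\ref{thm:B}~iii), so no further comparison is needed.
\end{itemize}
No result of \cite{MMW} is used, and neither are the compatibility theorems for the cycle class map in \cite{HWXZ}. The one deep input is Jacobson's theorem for schemes, which enters only in Theorem~\ref{thm:A}~v), as it does in \cite{MMW}.

The ingredients have a history. Limits over schemes mapping to a stack appear in the work of Totaro \cite{Tot} and Edidin--Graham \cite{EG}. The closest antecedent of Lemma~\ref{lem:bc} and Proposition~\ref{prop:approx} is the comparison of lisse-extended cohomology with the Borel construction by Khan and Ravi \cite{KR}, which builds on \cite[\S4.2]{MV}. That $\cyc$ is a Kan extension of the non-equivariant map is remarked in \cite[\S9.2]{MMW}. Its description for schemes by sheaf cohomology, and the use of Thom classes, follow \cite{HWXZ}.

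Enlarging a group to one with trivial Galois cohomology is a classical device, and the triviality for $H$ is Shapiro's lemma \cite{Ser}. The universal bundle that we obtain from $H$ is the model which Guillou, May and Merling \cite{GMM} constructed for discrete and compact groups. Presentations that are surjective on real points are used by de~Gaay Fortman \cite{dGF}. For finite groups, Ambrosi and de~Gaay Fortman \cite{AdGF} prove the analogue of Corollary~\ref{cor:components} for spaces of isomorphism classes.

\subsection*{Structure of the paper}

Section~\ref{sec:prelim} fixes conventions and contains the base change lemma. Theorem~\ref{thm:B} is proved in Section~\ref{sec:real} and Theorem~\ref{thm:A} in Section~\ref{sec:cyc}; these two sections are independent. Section~\ref{sec:example} gives the counterexample to \eqref{eq:false}.

\section{Preliminaries on stacks and realization}\label{sec:prelim}

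In this section we set up notation, prove the base change lemma, and apply it to the approximations of a quotient stack.

\subsection{Actions and quotient stacks}

Let $\Sm$ be the category of smooth separated $\R$-schemes of finite type. The letter $K$ stands for $\R$ or $\C$, and sets of $K$-points carry the analytic topology. Complex conjugation is denoted by $\sigma$ and generates $\Ct$. Groups act on the left, and diagonally on products.

\begin{convention}\label{conv}
Throughout, $G$ is a linear algebraic group over $\R$ acting on $X\in\Sm$, and $\X=[G\backslash X]$. We assume that $G\backslash(P\times X)$ is a scheme for every $G$-torsor $P\to S$ with $S\in\Sm$. By \cite[Proposition~23]{EG}, this holds under each of the three alternative hypotheses of \cite[\S2.1]{MMW}, for example if $X$ is quasi-projective with a linearized action.
\end{convention}

A morphism $S\to\X$ consists of a $G$-torsor $P\to S$ and an equivariant map $P\to X$. For such a morphism and a $G$-scheme $A$, we have
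\begin{equation}\label{eq:fibre}
S\times_\X[G\backslash(A\times X)]=G\backslash(A\times P).
\end{equation}

\subsection{Realization functors and base change}

We regard stacks as presheaves of spaces on $\Sm$. All limits and colimits of spaces, presheaves and complexes are homotopy limits and colimits. A fine $\Ct$-homotopy type is a presheaf of spaces on the two orbits $\Ct$ and ${\rm pt}$; its values are the underlying space and the fixed-point space.

The functor $\Rea_{\Ct}$ is the colimit-preserving extension of $S\mapsto(S(\C),\sigma)$ to presheaves. Its two values $\Rea_\C$ and $\Rea_\R$ are the colimit-preserving extensions of $S\mapsto S(\C)$ and $S\mapsto S(\R)$. These functors invert motivic equivalences, cf.\ \cite[\S3.3]{MV} and \cite[\S5]{DI}. Thus the realization of a motivic space can be computed on any presheaf representing it.

Let $\Sm_{/\X}$ be the category of all morphisms $S\to\X$ with $S\in\Sm$. A presheaf $F$ of cochain complexes on $\Sm_{/\X}$ extends to presheaves $\Y$ over $\X$ by $F(\Y)=\holim_{S\to\Y}F(S)$, and this extension takes colimits to limits. We write $\Y_S=S\times_\X\Y$.

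\begin{lemma}[base change]\label{lem:bc}
Let $\Y\to\X$ be a morphism of presheaves.
\begin{enumerate}[label=(\alph*)]
\item Let $0\le n\le\infty$. If $\Rea_K\Y_S\to S(K)$ is $n$-connected for all $S\in\Sm_{/\X}$, then so is $\Rea_K\Y\to\Rea_K\X$.
\item If the fibre of $F(S)\to F(\Y_S)$ has no cohomology in degrees $<c$ for all $S\in\Sm_{/\X}$, then the same is true for $F(\X)\to F(\Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A presheaf is the colimit of the representable presheaves over it, and colimits of presheaves commute with base change \cite[\S\S5.1.5, 6.1.3]{Lur}. Hence $\Y\to\X$ is the colimit over $\Sm_{/\X}$ of the morphisms $\Y_S\to S$. Colimits preserve $n$-connected maps, which gives (a). Limits preserve complexes without cohomology in degrees $<c$, which gives (b).
\end{proof}

\subsection{Approximations}

Let $V$ be a representation of $G$ and $U\subseteq V$ an invariant open subset. Assume that $U$ is a $G$-torsor over a scheme in $\Sm$ and that $V\setminus U$ has codimension $\ge c\geq 1$. We call
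\[
X_U=G\backslash(U\times X)\longrightarrow\X
\]
a \emph{$c$-approximation}. These exist for all $c$ by \cite[Remark~1.4]{Tot}. An admissible gadget \cite[\S4.2]{MV} provides a sequence $X_{U_1}\to X_{U_2}\to\cdots$ of approximations over $\X$ with $c$ tending to infinity, and we use nothing else about it.

By \eqref{eq:fibre}, the base change $(X_U)_S$ is an open subset of the vector bundle $G\backslash(V\times P)$ over $S$, with complement of codimension $\ge c$.

\begin{lemma}\label{lem:approx}
For a $c$-approximation, the map $X_U(K)\to\Rea_K\X$ is $(c-1)$-connected.
\end{lemma}

\begin{proof}
Stratify the complement of $(X_U)_S$ into smooth schemes. Then $(X_U)_S(K)$ is obtained from a vector bundle over $S(K)$ by removing a closed set which is a finite union of submanifolds of codimension $\ge c$. By transversality, $(X_U)_S(K)\to S(K)$ is $(c-1)$-connected. Apply Lemma~\ref{lem:bc}(a).
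\end{proof}

\section{Realization of quotient stacks}\label{sec:real}

This section proves Theorem~\ref{thm:B}. Two of its parts are already available. The homotopy orbit space $X_{\h G}$ is represented by the colimit of the bar construction $G^\bullet\times X$. Realization preserves colimits, so
\begin{equation}\label{eq:bar}
\Rea_K(X_{\h G})\simeq|G(K)^\bullet\times X(K)|=X(K)_{\h G(K)}.
\end{equation}
In the same way $\Rea_{\Ct}(X_{\h G})$ is the bar construction of $G(\C)$ and $X(\C)$ in fine $\Ct$-spaces, which by definition is the fine homotopy orbit space. This is part i). Part iv) follows from Lemma~\ref{lem:approx} by letting $c$ tend to infinity.

\subsection{A presentation by Weil restriction}

Let $H$ be the Weil restriction of $G_\C$ to $\R$. It contains $G$ as a closed subgroup. We have $H(\C)=G(\C)\times G(\C)$, with $G(\C)$ as the diagonal and with conjugation $(a,b)\mapsto(\sigma b,\sigma a)$. We identify $G(\C)$ with $H(\R)$ by $h\mapsto(h,\sigma h)$. Put
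\[
W=G\backslash(H\times X),
\]
with $H$ acting by $h\cdot[k,x]=[kh^{-1},x]$. Convention~\ref{conv}, applied to $H\to G\backslash H$, shows that $W\in\Sm$. By \eqref{eq:fibre}, the projection $W\to\X$ is an $H$-torsor, with base changes $W_S=G\backslash(H\times P)$.

\begin{lemma}\label{lem:cocycles}
The space $W(\R)$ and the action of $H(\R)=G(\C)$ on it are given by
\[
W(\R)=\{(g,x)\in G(\C)\times X(\C)\mid g\sigma(g)=1,\ \sigma(x)=gx\},\qquad h\cdot(g,x)=(\sigma(h)gh^{-1},hx).
\]
For every $S\in\Sm_{/\X}$, the map $W_S(\R)\to S(\R)$ is surjective.
\end{lemma}

\begin{proof}
Every point of $W(\C)$ has a unique representative $[1,g^{-1},x]$, so $W(\C)\cong G(\C)\times X(\C)$. The conjugate of this point is
\[
[\sigma(g)^{-1},1,\sigma(x)]=[1,\sigma(g),\sigma(g)\sigma(x)],
\]
and its translate by $(h,\sigma h)$ is $[1,hg^{-1}\sigma(h)^{-1},hx]$. This gives both formulas.

For $s\in S(\R)$, choose $x\in P_s(\C)$ and write $\sigma(x)=gx$. Then $x=\sigma(g)gx$, so $\sigma(g)g=1$. By the same formulas with $P_s$ in place of $X$, the pair $(g,x)$ is a real point of the fibre $G\backslash(H\times P_s)$.
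\end{proof}

The groupoid $\X(\C)$ is the action groupoid of $G(\C)$ on $X(\C)$. An object of its fixed-point groupoid $\X(\C)^{\h\Ct}$ is an object $x$ with an isomorphism $g\colon x\to\sigma(x)$ such that $\sigma(g)\circ g={\rm id}$. Morphisms are the morphisms of $\X(\C)$ compatible with these isomorphisms. So the first assertion of the lemma says that $\X(\C)^{\h\Ct}$, as a topological groupoid, is the action groupoid of $H(\R)$ on $W(\R)$.

Since $W\to\X$ is an $H$-torsor, the second assertion says that this action groupoid is equivalent to $\X(\R)$. As in \cite[\S4]{MMW}, the topology on $\X(\R)$ is the one given by this description.

\subsection{Real realization}

The bar construction $H^\bullet\times W$ is the \v{C}ech nerve of the torsor $W\to\X$. Hence there is a morphism $W_{\h H}\to\X$.

\begin{proposition}\label{prop:weil}
The morphism $W_{\h H}\to\X$ induces an equivalence $W(\C)_{\h H(\C)}\simeq\Rea_{\Ct}\X$ of fine $\Ct$-homotopy types.
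\end{proposition}

\begin{proof}
Its base change to $S$ is $(W_S)_{\h H}\to S$. For $K=\R$ and $K=\C$, the map $W_S(K)\to S(K)$ is a submersion. It is surjective, by Lemma~\ref{lem:cocycles} if $K=\R$, and $H(K)$ acts simply transitively on its fibres. It is therefore a principal $H(K)$-bundle, and $W_S(K)_{\h H(K)}\to S(K)$ is an equivalence. Conclude by \eqref{eq:bar} and Lemma~\ref{lem:bc}(a).
\end{proof}

On fixed points this says $\Rea_\R\X\simeq W(\R)_{\h H(\R)}$, which is Theorem~\ref{thm:B}~iii). The decomposition by real forms can be read off as well. For $g\in G(\C)$ with $g\sigma(g)=1$, put
\[
G_g=\{h\in G(\C)\mid\sigma(h)g=gh\},\qquad X_g=\{x\in X(\C)\mid\sigma(x)=gx\}.
\]

\begin{corollary}\label{cor:components}
We have $\Rea_\R\X\simeq\bigsqcup_{[g]\in\Ho^1(\Ct,G(\C))}(X_g)_{\h G_g}$. In particular, $\Rea_\R{\rm B}_\et G\simeq\bigsqcup_{[g]}{\rm B}G_g$.
\end{corollary}

\begin{proof}
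Consider the $H(\R)$-map $W(\R)\to(G\backslash H)(\R)$, $(g,x)\mapsto g$. The orbits in the target are the cohomology classes. They are open, because the orbit maps are submersions. The stabilizer of $g$ is $G_g$ and the fibre over $g$ is $X_g$. Thus $W(\R)$ is the disjoint union of the $H(\R)$-spaces induced from the $G_g$-spaces $X_g$.
\end{proof}

\subsection{Coarse homotopy orbits and the universal bundle}

Put $\widetilde G=G(\C)\rtimes\Ct$. A \emph{$(\Ct,G(\C))$-bundle} over a $\Ct$-space $T$ is a $\widetilde G$-space $Q$ with a $\Ct$-map $Q\to T$ which is a principal $G(\C)$-bundle. Let $\X^\tp(T)$ be the groupoid of such bundles together with a $\widetilde G$-map $f\colon Q\to X(\C)$. The \emph{coarse homotopy orbit space} $[G(\C)\backslash X(\C)]$ is the fine homotopy type of this stack. Its value on an orbit $O$ is $|\X^\tp(O\times\Delta^\bullet)|$, as in \cite[\S6.2]{MMW}.

For a $\widetilde G$-space $A$, give $A\times A$ the diagonal $G(\C)$-action and the involution $(a,b)\mapsto(\sigma b,\sigma a)$. For every $\widetilde G$-space $Q$ there is a bijection
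\begin{equation}\label{eq:coind}
\Map^{G(\C)}(Q,A)\cong\Map^{\widetilde G}(Q,A\times A),\qquad a\mapsto(a,\sigma a\sigma).
\end{equation}
The two halves of Theorem~\ref{thm:B}~ii) come from the cases $A=G(\C)$ and $A={\rm E}G(\C)$.

\begin{proposition}
There is an equivalence $\Rea_{\Ct}\X\simeq[G(\C)\backslash X(\C)]$.
\end{proposition}

\begin{proof}
Let $T=O\times\Delta^n$. By pulling back the bundle $H(\C)\times X(\C)\to W(\C)$, we identify $\Ct$-maps $T\to W(\C)$ with objects $(Q,f)$ of $\X^\tp(T)$ equipped with a $\widetilde G$-map $Q\to H(\C)$. By \eqref{eq:coind}, the last datum is a trivialization of the underlying $G(\C)$-bundle. Trivializations exist, since the components of $T$ are simplices. They are permuted simply transitively by the group $\Map(T,G(\C))=\Map^{\Ct}(T,H(\C))$.

So $\X^\tp(T)$ is equivalent, naturally in $T$, to the action groupoid of $\Map^{\Ct}(T,H(\C))$ on $\Map^{\Ct}(T,W(\C))$. Realizing in $n$ gives the value of $W(\C)_{\h H(\C)}$ on $O$. Now apply Proposition~\ref{prop:weil}.
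\end{proof}

We work with compactly generated spaces and use the model ${\rm E}G(\C)=|G(\C)^{\bullet+1}|$ for the universal principal bundle \cite{Seg}. Put $E=|H(\C)^{\bullet+1}|={\rm E}G(\C)\times{\rm E}G(\C)$.

\begin{proposition}\label{prop:borel}
There is an equivalence $\Rea_{\Ct}\X\simeq G(\C)\backslash(E\times X(\C))$, and $E\to G(\C)\backslash E$ is a universal $(\Ct,G(\C))$-bundle.
\end{proposition}

\begin{proof}
The \v{C}ech nerve of $W\to\X$ is $G\backslash(H^{\bullet+1}\times X)$. Geometric realization commutes with finite products, quotients and $\Ct$-fixed points, so the first claim is Proposition~\ref{prop:weil}.

The map $E\to G(\C)\backslash E$ is a principal bundle, being a pullback of ${\rm E}G(\C)\to{\rm B}G(\C)$. Let $Q$ be a $(\Ct,G(\C))$-bundle over a paracompact base. There is a $G(\C)$-map $Q\to{\rm E}G(\C)$, unique up to $G(\C)$-homotopy. By \eqref{eq:coind} for $Q$ and $Q\times[0,1]$, there is a $\widetilde G$-map $Q\to E$, unique up to $\widetilde G$-homotopy.

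This is the universal property that defines the classifying space in \cite[I.8]{tD}. Bundles there are required to admit, locally on the base, a bundle map to a bundle over an orbit. This is automatic in our situation. Near a free orbit it is ordinary local triviality. Near a fixed point, \eqref{eq:coind} shows that $Q$ is pulled back from $\pi\colon H(\C)\to G(\C)\backslash H(\C)$, so it suffices to treat this bundle near a fixed point $z$. The equivariant submersion $h\mapsto zh$ has an equivariant section $s$ near $z$. Then $k\mapsto k\,s(\pi k)^{-1}$ is a bundle map to the fibre over $z$.
\end{proof}

Taking $X={\rm pt}$ completes the proof of Theorem~\ref{thm:B}.

\section{The cycle class map}\label{sec:cyc}

This section proves Theorem~\ref{thm:A}. We first recall the non-equivariant facts that we use, then define the map and check its properties.

\subsection{Recollection for smooth schemes}\label{sec:facts}

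Let $S\in\Sm$ carry a line bundle $\Lb$. Let $\I^q(\Lb)$ be the Zariski sheaf of $q$-th powers of the fundamental ideal in the $\Lb$-twisted Witt sheaf, with the whole Witt sheaf for $q\le0$. We use the following standard facts, cf.\ \cite{Fas} and \cite[\S2]{HWXZ}.

\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} Pullback to a vector bundle over $S$ is an isomorphism on $\Ho^*(-,\I^q(\Lb))$. If $Y\subseteq S$ is closed of codimension $\ge c$, then $\Ho^i_Y(S,\I^q(\Lb))=0$ for $i<c$.
\item\label{F2} Pullbacks and intersection products on smooth schemes are the pullbacks and cup products of sheaf cohomology.
\item\label{F3} Let $i\colon Y\to S$ be a smooth closed subscheme of codimension $d$ with normal bundle $N$. The Gersten resolution gives a d\'evissage isomorphism
\[
i_*\I^q(\Lb\otimes\det N)[-d]\simeq{\rm R}\underline\Gamma_Y\I^{q+d}(\Lb).
\]
Locally, trivialize $\Lb$ and choose equations $t_1,\dots,t_d$ for $Y$, which trivialize $\det N$. For a section $\alpha$ of $\I^q$, the isomorphism then sends $\alpha|_Y$ to
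\[
\partial\langle1,t_1\rangle\cup\dots\cup\partial\langle1,t_d\rangle\cup\alpha.
\]
Here $\partial$ is the boundary map from $\{t_j\ne0\}$ to cohomology with support in $\{t_j=0\}$.
\end{enumerate}

The topological Thom isomorphism for $Y(\R)\subseteq S(\R)$ has the same local description, with $\langle1,t_j\rangle$ replaced by the characteristic function $\chi_j$ of $\{t_j>0\}$. We normalize the signs of both isomorphisms by these formulas.

An $\Lb$-valued form has a signature at each real point once the fibre of $\Lb$ is oriented. Reversing the orientation changes the sign. The signature is locally constant and multiplicative, and on $\I^q(\Lb)$ it is divisible by $2^q$. With the continuous inclusion $\varepsilon\colon S(\R)\to S_{\rm Zar}$, we thus have a morphism of sheaves
\[
2^{-q}\sgn\colon\I^q(\Lb)\longrightarrow\varepsilon_*\Z(\Lb).
\]
The real cycle class map of \cite{Jac,HWXZ} is the resulting pullback in sheaf cohomology,
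\begin{equation}\label{eq:cycS}
\cyc\colon\RG(S,\I^q(\Lb))\longrightarrow\RG(S(\R),\Z(\Lb)).
\end{equation}
Like every such pullback, it is natural, is defined with supports, and commutes with boundary maps. It preserves cup products because $2^{-q}\sgn$ is multiplicative. Jacobson's theorem \cite[\S8]{Jac} reads as follows.

\begin{enumerate}[label=(F\arabic*),start=4]
\item\label{F4} For trivial $\Lb$ and $q>\dim S$, the map \eqref{eq:cycS} is a quasi-isomorphism.
\end{enumerate}

\subsection{The map for a stack}

An equivariant line bundle $\Lb$ on $X$ is a line bundle on $\X$, so it restricts to every $S\in\Sm_{/\X}$. If we use Godement resolutions, \eqref{eq:cycS} is a morphism of presheaves of complexes on $\Sm_{/\X}$.

\begin{definition}
The \emph{equivariant real cycle class map} is the map induced on cohomology by
\[
\holim_{S\in\Sm_{/\X}}\RG(S,\I^q(\Lb))\longrightarrow\holim_{S\in\Sm_{/\X}}\RG(S(\R),\Z(\Lb)).
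\]
\end{definition}

The cohomology of the source is $\Ho^*(\X,\I^q(\Lb))$ by definition. On the right, sheaf cohomology of the manifolds $S(\R)$ is singular cohomology, and singular cochains with local coefficients take colimits to limits. Since $\Rea_\R\X=\colim S(\R)$, the cohomology of the target is $\Ho^*_{\rm sing}(\Rea_\R\X,\Z(\Lb))$.

The definition refers only to the stack, which proves Theorem~\ref{thm:A}~i). If $\X$ is a scheme, then $\Sm_{/\X}$ has a final object, which proves ii). A morphism of stacks $f\colon\X'\to\X$ induces a functor $\Sm_{/\X'}\to\Sm_{/\X}$. Restricting the two limits along it shows that
\begin{equation}\label{eq:natural}
\cyc\circ f^*=f^*\circ\cyc.
\end{equation}

In \cite{DLM,MMW}, the group $\Ho^p_G(X,\I^q(\Lb))$ is defined as $\Ho^p(X_U,\I^q(\Lb))$ for a $c$-approximation with $c\ge p+2$. The next proposition identifies it with $\Ho^p(\X,\I^q(\Lb))$, and identifies our map with the map of \cite{MMW}.

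\begin{proposition}\label{prop:approx}
For a $c$-approximation and $p\le c-2$, the vertical pullback maps in the commutative square
\[
\begin{tikzcd}
\Ho^p(\X,\I^q(\Lb))\ar[r,"\cyc"]\ar[d]&\Ho^p(\Rea_\R\X,\Z(\Lb))\ar[d]\\
\Ho^p(X_U,\I^q(\Lb))\ar[r,"\cyc"]&\Ho^p(X_U(\R),\Z(\Lb))
\end{tikzcd}
\]
are isomorphisms.
\end{proposition}

\begin{proof}
The square commutes by \eqref{eq:natural}. The right-hand map is bijective by Lemma~\ref{lem:approx}. For the left-hand map, recall that $(X_U)_S$ is open in a vector bundle over $S$ with complement of codimension $\ge c$. By \ref{F1}, the fibre of $\RG(S,\I^q(\Lb))\to\RG((X_U)_S,\I^q(\Lb))$ has no cohomology in degrees $<c$. Apply Lemma~\ref{lem:bc}(b).
\end{proof}

\subsection{Products, pullbacks and pushforwards}

In any bounded range of degrees, the operations on equivariant cohomology are defined to be the corresponding operations on approximations, cf.\ \cite{DLM} and \cite[\S9]{MMW}. The equivariant intersection product is therefore the cup product on $X_U$, by \ref{F2}. Since \eqref{eq:cycS} preserves cup products, Proposition~\ref{prop:approx} gives Theorem~\ref{thm:A}~iii).

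Likewise, the equivariant pullback along $f$ is computed by a morphism of approximations lying over $f$. By \ref{F2} and functoriality, it is the map $f^*$ in \eqref{eq:natural}. So $\cyc$ commutes with pullbacks. The quotient and induction equivalences are special cases, as they are pullbacks along isomorphisms of stacks.

A closed immersion of smooth stacks into $\X$ comes from a smooth invariant closed subscheme of $X$. On $S=X_U$ it gives a smooth closed subscheme $Y\subseteq S$. In both theories, the pushforward is the d\'evissage or Thom isomorphism followed by forgetting supports. The localization sequence is the long exact sequence for cohomology with supports, rewritten by the same isomorphism. The map \eqref{eq:cycS} commutes with those long exact sequences. So the following lemma finishes the proof of iv).

\begin{lemma}
In the situation of \ref{F3}, the following square commutes:
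\[
\begin{tikzcd}
\Ho^p(Y,\I^q(\Lb\otimes\det N))\ar[r,"\cyc"]\ar[d,"\cong"']&\Ho^p(Y(\R),\Z(\Lb\otimes\det N))\ar[d,"\cong"]\\
\Ho^{p+d}_Y(S,\I^{q+d}(\Lb))\ar[r,"\cyc"]&\Ho^{p+d}_{Y(\R)}(S(\R),\Z(\Lb)).
\end{tikzcd}
\]
\end{lemma}

\begin{proof}
The two composites are induced by two morphisms
\[
i_*\I^q(\Lb\otimes\det N)[-d]\longrightarrow{\rm R}\varepsilon_*{\rm R}\underline\Gamma_{Y(\R)}\Z(\Lb)
\]
in the derived category of sheaves on $S$. The source is a sheaf placed in degree $d$. By the Thom isomorphism, the target has no cohomology sheaves in degrees $<d$. Such morphisms are determined by their effect on the $d$-th cohomology sheaves, so we may compare them on local sections.

Since units lift locally from $Y$ to $S$, a local section of the source has the form $\alpha|_Y$, with $\alpha$ and $t_j$ as in \ref{F3}. Its two images are
\[
\cyc\bigl(\partial\langle1,t_1\rangle\cup\dots\cup\partial\langle1,t_d\rangle\cup\alpha\bigr)
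\qquad\text{and}\qquad
\partial\chi_1\cup\dots\cup\partial\chi_d\cup\cyc(\alpha).
\]
They agree, because $\cyc$ commutes with $\partial$ and $\cup$, and $\frac12\sgn\langle1,t_j\rangle=\chi_j$.
\end{proof}

\subsection{Bijectivity}

It remains to prove Theorem~\ref{thm:A}~v). Fix $p$ and a $(p+2)$-approximation $X_U$. Cover $X_U$ by finitely many open subsets on which $\Lb$ is trivial. By \ref{F4} and Mayer--Vietoris, the map \eqref{eq:cycS} for $X_U$ is a quasi-isomorphism for $q>\dim X_U$. By Proposition~\ref{prop:approx}, the map $\cyc$ on $\Ho^p(\X,\I^q(\Lb))$ is bijective for these $q$.

For arbitrary $q$, choose $q'>\max(q,\dim X_U)$. As $2=\langle1,1\rangle$ lies in the fundamental ideal, multiplication by $2^{q'-q}$ defines a map $m\colon\I^q(\Lb)\to\I^{q'}(\Lb)$. Its composites with the inclusion $\I^{q'}(\Lb)\subseteq\I^q(\Lb)$, in both orders, are multiplication by $2^{q'-q}$. Hence $m$ is bijective on $\Ho^p(\X,-)\otimes\Z[1/2]$. Finally, $2^{-q'}\sgn\circ\,m=2^{-q}\sgn$, so $\cyc$ in weight $q$ is the composite of $m$ with the bijection in weight $q'$. This completes the proof of Theorem~\ref{thm:A}.\qed

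\section{An example: homotopy fixed points for \texorpdfstring{${\rm SL}_2$}{SL2}}\label{sec:example}

We end by showing that the order of the two operations in Theorem~\ref{thm:B}~iii) matters. Homotopy fixed points of a space have their usual meaning, $B^{\h\Ct}=\Map^{\Ct}({\rm E}\Ct,B)$, as in \cite[\S5.2]{MMW}. It is observed there that $(\C\mathbb{P}^1)^{\h\Ct}$ is not $\R\mathbb{P}^1$, which already contradicts \eqref{eq:false} for $G=\{1\}$ and $X=\mathbb{P}^1$. The formula also fails for classifying stacks, where it appears in \cite[Corollary~1.4]{MMW}.

\begin{proposition}\label{prop:counter}
The spaces $\Rea_\R{\rm B}_\et{\rm SL}_2$ and $(\Rea_\C{\rm B}_\et{\rm SL}_2)^{\h\Ct}$ are not weakly equivalent.
\end{proposition}

\begin{proof}
The set $\Ho^1(\Ct,{\rm SL}_2(\C))$ is trivial by Hilbert's Theorem~90. So by Corollary~\ref{cor:components}, the first space is ${\rm BSL}_2(\R)\simeq{\rm K}(\Z,2)$.

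By Proposition~\ref{prop:borel} and the diagonal map ${\rm E}G(\C)\to E$, the second space is $B^{\h\Ct}$, where $B={\rm BSL}_2(\C)\simeq{\rm BSU}(2)$ carries the conjugation action. The base point of $B$ is fixed. The space $B$ is $3$-connected and $\pi_4B=\Z$. Complex conjugation is an inner automorphism of the connected group ${\rm SU}(2)$, so it acts trivially on $\pi_*B$.

Let $M={\rm S}^2\cup_3e^3$ be the Moore space with trivial action, and put $F=\Map_*(M,B)$. The fibre sequence $F\to\Omega^2B\xrightarrow{3}\Omega^2B$ shows that $F$ is connected, that $\pi_1F=\Z/3$ with trivial action, and that all $\pi_tF$ are abelian groups killed by $9$. Hence $\Ho^s(\Ct,\pi_tF)=0$ for $s>0$, and the Postnikov tower of $F$ gives $\pi_t(F^{\h\Ct})=(\pi_tF)^{\Ct}$. Therefore
\[
\pi_1\Map_*(M,B^{\h\Ct})=\pi_1(F^{\h\Ct})=\Z/3.
\]
On the other hand, $\pi_1\Map_*(M,{\rm K}(\Z,2))=\Ho^1(M,\Z)=0$.
\end{proof}

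\begin{remark}
Descent gives $\X^\tp(\Delta^n)\simeq\X^\tp(\Ct\times\Delta^n)^{\h\Ct}$ for each $n$. Formula \eqref{eq:false} would follow if realization in $n$ commuted with homotopy fixed points. This interchange is made in \cite[\S6.3]{MMW}, and the proposition shows that it is not valid for topological groupoids. The computations of components and stabilizers in \cite[\S\S8, 11]{MMW} take place in the fixed-point groupoid, so the example does not affect them as computations of the real realization.
\end{remark}

\end{document}
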